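# A local limit theorem for toral translations. Convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the number of visits of an orbit of length $N$ of a random translation of $\mathbb T^d$, $d\ge2$, to a fixed strictly convex analytic body. Its fluctuations have size $N^{(d-1)/2d}$, and their limit law was found by Dolgopyat and Fayad. We prove the local limit theorem in total variation: the probabilities of the individual integer values are given, in $\ell^1$, by the density of the limit law. In particular the number of visits is equidistributed modulo every $m=o(N^{(d-1)/2d})$. The proof reduces the fine structure of the distribution at each scale to twisted sums along the two ends of the orbit.

## 1. Introduction

For sums of independent integer valued random variables, a limit theorem usually comes with a local version, which gives the probability of each value. The same holds for many hyperbolic systems, thanks to the spectral gap of twisted transfer operators. An isometry has no such gap. In this paper we prove a local theorem for the visits of a toral translation to a ball or, more generally, to a curved convex body.

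Let $d\ge2$. Let $\mathcal C$ be a *strictly convex analytic body*, that is, a compact convex set whose boundary is real analytic with positive Gaussian curvature. We assume that $\mathcal C$ fits in an open unit cube, and regard its indicator $\chi$ as a function on $\mathbb T^d$. Put
$$V_N(\alpha,x)=\sum_{i=0}^{N-1}\chi(x+i\alpha),\qquad D_N=V_N-N\operatorname{Vol}(\mathcal C),\qquad H=\frac{d-1}{2d}.$$
Throughout, $(\alpha,x)$ is uniformly distributed on $\mathbb T^d\times\mathbb T^d$. For an interval of the circle, Kesten [K] showed that $D_N/\log N$ has a Cauchy limit. Dolgopyat and Fayad extended this to random boxes [DF2], and obtained the following result for convex bodies.

**Theorem 1** ([DF1]). *Replace $\mathcal C$ by $\rho\,\mathcal C$, where $\rho$ is independent of $(\alpha,x)$ and uniform in a compact subinterval of $(0,1]$. Then $D_N/(\rho^{(d-1)/2}N^H)$ converges in distribution to a law $\mathcal D_{\mathcal C}$.*

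This theorem locates $V_N$ only up to $o(N^H)$. The same authors asked in [DF3, §3.2] whether it has a local version, describing the probability that $D_N$ falls in a window of bounded length. Our main result gives such a version, for every fixed body.

**Theorem 2.** *The law $\mathcal D_{\mathcal C}$ has a density $\mathfrak p$, and*
$$\lim_{N\to\infty}\int_{\mathbb R}\Big|N^H\,\mathbb P\big(V_N=\lfloor N\operatorname{Vol}(\mathcal C)+N^Hz\rfloor\big)-\mathfrak p(z)\Big|\,dz=0 .$$

Thus, if $Y$ has law $\mathcal D_{\mathcal C}$, the total variation distance between $V_N$ and $\lfloor N\operatorname{Vol}(\mathcal C)+N^HY\rfloor$ tends to zero. This determines $\mathbb P(V_N\in E)$ up to $o(1)$, uniformly over all sets of integers $E$.

The core of Theorem 2 holds even when $\alpha$ is frozen. Let $\mu_{N,\alpha}\in\ell^1(\mathbb Z)$ be the distribution of $V_N(\alpha,\cdot)$.

**Theorem 3.** *We have*
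$$\lim_{\varepsilon\to0}\ \limsup_{N\to\infty}\int_{\mathbb T^d}\max_{|m|\le\varepsilon N^H}\|\mu_{N,\alpha}-\mu_{N,\alpha}(\cdot+m)\|_1\,d\alpha=0 .$$

**Corollary 4.** *If $1\le m_N=o(N^H)$, the total variation distance between $V_N \bmod m_N$ and the uniform distribution on $\mathbb Z/m_N\mathbb Z$ tends to zero.*

*Remark.* The ranges in Theorem 3 and Corollary 4 are optimal, because $D_N/N^H$ is tight.

*Remark.* Theorem 2 gives the asymptotics asked for in [DF3] at all positions of the window except a vanishing proportion. It does not give them at one prescribed position, such as $z=0$. That pointwise form is not proved here.

The limit theorems of [DF1], like those of Heath-Brown [HB] and Bleher [Bl] for lattice points in planar domains, approximate the error term by a bounded number of harmonics. The exact value of $V_N$ involves a power of $N$ harmonics, far too many to be jointly independent. We get around this with the identity
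$$V_N(\alpha,x+j\alpha)-V_N(\alpha,x)=V_j(\alpha,x+N\alpha)-V_j(\alpha,x).\tag{1.1}$$
It shows that the structure of $\mu_{N,\alpha}$ at scale $r$ is controlled by two pieces at the ends of the orbit, of length slightly larger than $r^{1/H}$. There it is enough to save a factor $(\log r)^{-2}$, since this is summable over dyadic $r$. Such a saving involves only a power of $\log r$ harmonics.

Several ingredients have earlier sources. The passage from resonances to lattices and the qualitative independence of the phases come from [DF1]. Comparison with a random series through moments is standard in lattice point problems. Writing a distribution as a mixture of occupation measures is in the spirit of the stratification method [DLS] and of Berman's Fourier approach to local times [Be]. Section 7 adapts the shearing approach to spectral estimates (see [FU]). Section 9 uses essential values [Sc] and the splitting of nearby orbits at a discontinuity, as in [FL, CC].

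**Plan of the paper.** Section 2 describes the limit law. Section 3 bounds the non-resonant harmonics, and Section 4 organizes the resonant ones in a lattice. Section 5 proves a quantitative independence of their phases. In Section 6 we deduce that small translations of $x$ move the discrepancy like a random walk. Section 7 turns this into decay of twisted sums. Section 8 treats all scales between a large constant and $\varepsilon N^H$, and Section 9 treats bounded scales. The proofs are completed in Section 10.

## 2. The limit distribution

### 2.1. Notation

We write $e(s)=e^{2\pi is}$ and denote by $\mathbf e$ the first basis vector of $\mathbb R^d$. Unless stated otherwise, $\mathbb P$ and $\mathbb E$ refer to Lebesgue measure on the torus at hand. Constants $C,c>0$ may depend on $\mathcal C$ and on parameters already fixed, such as $B,\varepsilon,q,\ell$. They never depend on $n,t,r,N,\delta,\xi$. Note that $1/4\le H<1/2$.

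The points $x+i\alpha$ are pairwise independent and uniform. Hence, for any vectors $y_i$,
$$\mathbb E\Big|\sum_{i<t}\big(\chi(x+i\alpha+y_i)-\chi(x+i\alpha)\big)\Big|^2\le Ct\max_i|y_i| .\tag{2.1}$$

### 2.2. Fourier coefficients

The support function $P(k)=\max_{y\in\mathcal C}k\cdot y$ is analytic away from $0$ and homogeneous of degree one. Let $P_+$ and $P_-$ be its even and odd parts. If $P_-$ is linear, we translate $\mathcal C$ so that $P_-=0$, and put $\sigma=1$, $\mathbf P=P_+$. Otherwise we put $\sigma=2$, $\mathbf P=(P_+,P_-)$. Since $P_+>0$, in both cases
$$l\cdot\mathbf P\ \text{ is not linear, for every } l\in\mathbb R^\sigma\setminus\{0\}.\tag{2.2}$$

Herz's formula [He] reads
$$\widehat\chi(k)=\mathsf c(k,\mathbf P(k))+O(|k|^{-(d+3)/2}),\qquad 
\mathsf c(X,b)=e(-b^-)\big(a(X)e(-b^+)+\overline{a(-X)}e(b^+)\big).\tag{2.3}$$
Here $b=(b^+,b^-)$ if $\sigma=2$, while $b=b^+$ and $b^-=0$ if $\sigma=1$. The amplitude is
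$$a(X)=\tfrac1{2\pi}\,e\big(\tfrac{d+1}8\big)\,|X|^{-(d+1)/2}\operatorname{curv}(X)^{-1/2},$$
where $\operatorname{curv}(X)$ is the Gaussian curvature at the boundary point with outer normal $X/|X|$. If $\sigma=1$, then $a$ is even and $\mathsf c$ is real.

### 2.3. The limit series

Let $\mathcal Z$ contain one vector from each pair $\pm m$ of primitive vectors of $\mathbb Z^{d+1}$. For a square matrix $g$ of size $d+1$, let $W$ denote its first $d$ rows and $\zeta$ its last row, and write $gm=(X_m,Z_m)$. Put $\tau(Z)=\int_0^1e(sZ)\,ds$. For $b=(b_m)\in(\mathbb T^\sigma)^{\mathcal Z}$ and $\theta\in\mathbb T^{d+1}$, let
$$F_M(g,b,\theta)=2\operatorname{Re}\sum_{m\in\mathcal Z}\ \sum_{1\le p\le M/|m|}\mathsf c(pX_m,pb_m)\,\tau(pZ_m)\,e(pm\cdot\theta).$$

Let $g$ be the Minkowski reduced basis of a Haar random unimodular lattice, with signs fixed by some rule. Let $b,\theta$ be uniform and independent of $g$ and of each other. Then $F_M$ converges in probability to a variable $Y$ as $M\to\infty$. This follows from orthogonality in $\theta$ and Siegel's mean value formula, by the computation in Lemma 3.1(b) below. It is the series of [DF1, §2.2] in complex form.

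## 3. Non-resonant terms

Fix a time $t$ and put $T=t^{1/d}$. For $k\in\mathbb Z^d\setminus\{0\}$, let $\{k,\alpha\}\in(-\frac12,\frac12]$ be congruent to $k\cdot\alpha$ modulo one, and set
$$v_k=(X,Z)=(k/T,\ t\{k,\alpha\}),\qquad \Theta(X,Z)=|X|^{-(d+1)/2}\min(1,|Z|^{-1}).$$
By (2.3), the $k$-th Fourier coefficient of $t^{-H}D_t(\alpha,\cdot)$ is $O(\Theta(v_k))$, and equals
$$\mathsf c(X,\mathbf P(k))\,\tau(Z)+O\Big(|X|^{-(d+1)/2}\Big(\frac1{T|X|}+\frac{|Z|}t\Big)\Big).\tag{3.1}$$

**Lemma 3.1.** *For $\beta,M\ge1$:*

(a) $\mathbb P(|D_t|>\beta t^H)\le C/\beta$;

(b) $\mathbb E\min\big(1,\sum_{|v_k|>M}\Theta(v_k)^2\big)\le CM^{-1/3}$.

*Proof.* For each $k$ the variable $Z$ is uniform on an interval of length $t=T^d$. Also, if $f\ge0$ is a decreasing function of $|X|$, then
$$T^{-d}\sum_{k\ne0}f(k/T)\le C\int f.\tag{3.2}$$

By Parseval and Chebyshev, the probability in (a) is at most $C\sum_k\mathbb E\min(1,\Theta(v_k)^2/\beta^2)$. We have
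$$\int\min(1,\Theta^2/\beta^2)\,dZ\le C\beta^{-1}\min(|X|^{-(d+1)/2},|X|^{-d-1}),$$
which is integrable in $X$. This proves (a).

In (b), the terms with $|X|>M/2$ contribute $O(1/M)$. For the others $|Z|>M/2$, and
$$\int_{|Z|>M/2}\min(1,\Theta^2)\,dZ\le C\min(|X|^{-(d+1)/2},M^{-1}|X|^{-d-1}).$$
The integral of the right side is $O(M^{-(d-1)/(d+1)})$. ∎

## 4. Geometry of the space of lattices

### 4.1.

The vectors $v_k$ belong to the unimodular lattice
$$L_t(\alpha)=\{(k/T,\ t(k\cdot\alpha+l)):(k,l)\in\mathbb Z^{d+1}\}.$$
Let $g=g_t(\alpha)$ be its reduced basis. Then $W=K/T$ for an integer $d\times(d+1)$ matrix $K=K(\alpha)$. The vector $gm$ corresponds to the frequency $k=Km$. By (3.1), the resonant part of $t^{-H}D_t(\alpha,x)$ is approximated by $F_M(g,b,\theta)$ with
$$b_m=\mathbf P(Km),\qquad\theta=K^{\mathsf T}x.\tag{4.1}$$

**Lemma 4.1.** *Let $K$ be an integer matrix and let $\mathcal B\subset[-\Gamma,\Gamma]^{d+1}$ be a cube of side $\varsigma$. The set of $\alpha$ for which $K(\alpha)=K$ and $\zeta\in\mathcal B$ has measure at most $C\Gamma\varsigma^dt^{-d-1}$.*

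*Proof.* We have $\zeta=t(\alpha^{\mathsf T}K+l)$, where the row $l$ completes $K$ to a matrix of $GL_{d+1}(\mathbb Z)$. Up to sign, $l$ is unique modulo the rows of $K$. After changing the lift of $\alpha$ to $\mathbb R^d$, there are therefore only two choices of $l$.

The matrix with rows $K$ and $\zeta/t$ has determinant $\pm1$. So some $d\times d$ minor of $K$ has modulus at least $t/((d+1)\Gamma)$. The corresponding $d$ coordinates of $\alpha^{\mathsf T}K$ lie in intervals of length $\varsigma/t$, which gives the bound. ∎

### 4.2.

From now on $n$ is a large integer and $\Lambda=n^{30}$. Let $M\ge\Lambda^2$ be a fixed power of $n$, and let $t\ge\exp(n^{10})$. Denote by $\mathcal G_t$ the set of $\alpha$ such that
$$|X|^d|Z|\ge1/\Lambda\quad\text{for all }(X,Z)\in L_t(\alpha)\text{ with }0<|(X,Z)|\le M^2.\tag{4.2}$$

**Lemma 4.2.** *For large $n$, the set $\mathcal G_t$ has measure at least $1-n^{-25}$. For $\alpha\in\mathcal G_t$:*

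(a) *the vectors of the reduced basis have length at most $\Lambda$;*

(b) *every product of a cube of side $R\in[\Lambda^2,M^2]$ in $\mathbb R^d$ and a unit interval contains between $R^d/2$ and $2R^d$ points of $L_t(\alpha)$.*

*Proof.* Nonzero vectors with $X=0$ have length at least $t>M^2$. So by (3.2) the complement of $\mathcal G_t$ has measure at most
$$C\int_{|X|\le M^2}\min(M^2,\Lambda^{-1}|X|^{-d})\,dX\le C\Lambda^{-1}\log n .$$

By (4.2), every nonzero vector has length at least $\Lambda^{-1/(d+1)}$. Minkowski's second theorem then bounds the lengths of the reduced basis by $C\Lambda^{d/(d+1)}$.

For (b), apply the unimodular diagonal map which turns the box into a cube of side $R^{d/(d+1)}$. It preserves $|X|^d|Z|$, so the image lattice also has a basis of length at most $C\Lambda^{d/(d+1)}$. This is much smaller than the side of the cube. ∎

## 5. Oscillating terms

### 5.1.

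The next lemma shows that any $2n^2$ of the phases (4.1) are nearly independent.

**Lemma 5.1.** *Fix $B$. Let $n$ be large and $T\ge\exp(n^{10}/d)$. Let $1\le I\le2n^2$. Let $m_1,\dots,m_I\in\mathbb Z^{d+1}$ be pairwise non-proportional, and let $l_1,\dots,l_I\in\mathbb Z^\sigma$, all these vectors being nonzero and of norm at most $n^B$. Let $\mathcal B$ be a cube of $d\times(d+1)$ matrices, of side at least $n^{-B}$, such that $n^{-B}\le|Wm_i|\le n^B$ on the doubled cube. Then the average of*
$$e(\Phi(K)),\qquad\Phi(K)=\sum_il_i\cdot\mathbf P(Km_i),$$
*over the integer matrices $K\in T\mathcal B$ has modulus at most $\exp(-n^7)$.*

*Proof.* **Step 1: reduction to a sublevel estimate.** Choose $j$ with $m_{1,j}\ne0$, and let $E_0$ be the elementary matrix with entry $(1,j)$ equal to one. Put $f_i=\partial_1(l_i\cdot\mathbf P)$, which is homogeneous of degree zero, and
$$\Psi(W)=\sum_im_{i,j}f_i(Wm_i).$$
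For $0\le u\le T^{1/4}$,
$$\Phi(K+uE_0)=\Phi(K)+u\Psi(K/T)+O(n^CT^{-1/2}).$$
Replacing $K$ by $K+uE_0$ changes the average by $O(n^CT^{-3/4})$. Averaging over $u$, we see that the matrices with $\operatorname{dist}(\Psi(K/T),\mathbb Z)>T^{-1/8}$ contribute $O(T^{-1/8})$. Since $\Psi$ is $n^C$-Lipschitz, it remains to bound the relative measure of
$$\{W:\operatorname{dist}(\Psi(W),\mathbb Z)\le2T^{-1/8}\}.\tag{5.1}$$

**Step 2: a large derivative.** For real $l\neq0$, the function $\partial_1(l\cdot\mathbf P)$ is not constant. Otherwise, on the half-space $X_1>0$, the function $l\cdot\mathbf P$ would be a multiple of $X_1$ plus a function of $X_2,\dots,X_d$ which is smooth everywhere and homogeneous of degree one. It would then be linear, contrary to (2.2).

By analyticity and compactness, for all unit vectors $l,X$ some derivative of $\partial_1(l\cdot\mathbf P)$ at $X$, of order between $1$ and $C$, has modulus at least $c$. Thus, given $W$ and $X=Wm_1$, there is a multi-index $\beta$ with $1\le|\beta|\le C$ and $|\partial^\beta f_1(X)|\ge n^{-C}$.

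For $i\ge2$ choose $y_i$ with $y_i\cdot m_i=0$, $y_i\cdot m_1=1$ and $|y_i|\le n^C$. Differentiate $\Psi$ at $W$ once in each direction $Xy_i^{\mathsf T}$. This kills all terms except the first. Differentiate also in $|\beta|$ directions of the form $y\,m_1^{\mathsf T}/|m_1|^2$, with $y$ a basis vector, so as to produce $\partial^\beta$. The result is
$$m_{1,j}\,\frac{d^{I-1}}{ds^{I-1}}\Big|_{s=1}(\partial^\beta f_1)(sX).$$
Since $\partial^\beta f_1$ is homogeneous of degree $-|\beta|\le-1$, this has modulus at least $n^{-C}$. By polarization, there are an order $1\le\mu\le3n^2$ and a unit direction $E$ with $|\partial_E^\mu\Psi(W)|\ge n^{-Cn^2}$.

**Step 3: conclusion.** By the Cauchy estimates, the derivatives of order $\mu+1$ are at most $n^{Cn^2}$. So half of the lower bound persists on a ball around $W$ of radius $n^{-C'n^2}$. On this ball $\Psi$ approaches at most one integer.

If $|f^{(\mu)}|\ge\lambda$ on an interval, then $\{|f|\le\eta\}$ has measure at most $C\mu(\eta/\lambda)^{1/\mu}$ (see [CCW]). Apply this on the chords parallel to $E$. The relative measure of (5.1) in the ball is at most
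$$n^{Cn^2}T^{-1/(24n^2)}\le\exp(-cn^8).$$
Covering the cube by such balls, with bounded overlap, finishes the proof. ∎

### 5.2.

We shall need the integral limit theorem without the random dilation.

**Proposition 5.2.** *$D_t/t^H$ converges in distribution to $Y$, and the law of $Y$ is $\mathcal D_{\mathcal C}$.*

*Proof.* By Lemma 3.1(b) and (3.1), it suffices to show that the triple $(g,b,\theta)$ of (4.1) converges to the product measure of Section 2.3.

The lattice $L_t(\alpha)$ converges to Haar measure ([MS, Theorem 5.8]; see [DF1, §4.3]). For fixed $m\ne0$ we have $Km\ne0$ with probability tending to one, since $X_m=0$ forces $|Z_m|\ge t$. Hence $\theta$ is asymptotically uniform and independent of $(g,b)$.

Let $\nu$ be a limit law of $(g,b)$. Fix a cube $\mathcal B$ of matrices $W$. If $K$ is uniform among the integer matrices of $T\mathcal B$, the phases $\mathbf P(Km)$, $m\in\mathcal Z$, are asymptotically independent and uniform. To see this, cut $\mathcal B$ into cubes of side about $n^{-2}$, discard those close to a subspace $\{Wm_i=0\}$, apply Lemma 5.1, and let $t\to\infty$ and then $n\to\infty$.

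Together with Lemma 4.1 this shows the following. On a bounded set of matrices $g$, the restriction of $\nu$ to a cube of side $\varsigma$ has $b$-marginal at most $C\varsigma^{(d+1)^2-1}$ times the uniform measure. So $\nu$ has a density with respect to the product measure.

Now regard the phases as marks on primitive lattice vectors, as in [MV]. The substitution $\alpha\mapsto\alpha+s\mathbf e/(tT)$ moves the lattice by $u_s(X,Z)=(X,Z+sX_1)$ and preserves the marks. Thus $\nu$ is $u_s$-invariant.

Let $\Xi$ be the product of a compactly supported continuous function of the lattice and a nontrivial character of $b$. For a fixed lattice, $\Xi\circ u_s$ is a bounded multiple of a nontrivial character. When the multiple is nonzero, this character involves only vectors $v$ with $|u_sv|\le C$. For almost every lattice, such vectors leave every finite set as $s\to\infty$. By the Riemann–Lebesgue lemma,
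$$\int\Xi\,d\nu=\int\Xi\circ u_s\,d\nu\to0 .$$
So $\nu$ is the product measure.

Finally, dilating $\mathcal C$ by $\rho$ multiplies $a$ by $\rho^{(d-1)/2}$. Comparison with Theorem 1 identifies the law of $Y$. ∎

## 6. Increments in space

Put $d_*=60(d+3)$.

**Proposition 6.1.** *Fix $\varepsilon>0$ and $B>d_*$. For large $n$ and $t\ge\exp(n^{10})$, there is a set $\mathcal G_t$ of measure at least $1-n^{-25}$ with the following property. Let $n^{-B}\le\delta\le n^{-d_*}$ and*
$$w_i=\delta^{-1/2}t^{-H}\big(D_t(\alpha,x+i\delta\mathbf e/T)-D_t(\alpha,x)\big).$$
*Then*

(a) $\mathbb P(\alpha\in\mathcal G_t,\ |w_1|>n^\varepsilon)\le n^{-B}$;

(b) $\mathbb P\big(\alpha\in\mathcal G_t,\ |u^{-1}\sum_{i<u}e(w_i)|>n^\varepsilon u^{-1/2}\big)\le\delta$ *for* $1\le u\le n$.

The proof occupies the rest of this section.

### 6.1.

Take $M\ge n^B\Lambda^{d+1}$ to be a large power of $n$, and take $\mathcal G_t$ from Lemma 4.2. For $\pi=(g,\theta)$ define
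$$\tilde w_i(\pi,b)=\delta^{-1/2}\big(F_M(g,b,\theta+i\delta W^{\mathsf T}\mathbf e)-F_M(g,b,\theta)\big).$$

Let $\alpha\in\mathcal G_t$. The vectors $gm$ with $0<|m|\le M$ include all nonzero lattice vectors of norm at most $cM/\Lambda^d$. They have norm at most $M^2/2$, and satisfy $|X_m|\ge n^{-C}$. Their frequencies $Km$ are distinct.

By Lemma 3.1(b) and (3.1), we can choose $M$ so that, for $\alpha\in\mathcal G_t$ and outside an event of probability $n^{-B-1}$,
$$|w_i-\tilde w_i(\pi,b)|\le n^{-2}\qquad(0\le i\le n),\tag{6.1}$$
where $(g,b,\theta)$ is given by (4.1).

Call $\pi$ *admissible* if $g=g_t(\alpha)$ for some $\alpha\in\mathcal G_t$. In Sections 6.2–6.4 we fix an admissible $\pi$ and take the $b_m$ independent and uniform.

### 6.2. An upper bound

Write $\tilde w_i=\sum_{m\in\mathcal Z}\tilde w_{i,m}(b_m)$. The summands have mean zero, and for $1\le i\le n$,
$$|\tilde w_{i,m}|\le C\delta^{-1/2}\sum_{p\le M}\Theta(pX_m,pZ_m)\min(1,i\delta p|X_m|).$$
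Using $\min(1,s)\le s^{1/2}$ and $\min(1,s)\le s$ respectively, we obtain
$$|\tilde w_{i,m}|\le Ci^{1/2}(\log n)|X_m|^{-d/2}\min(1,|Z_m|^{-1}),\tag{6.2}$$
$$|\tilde w_{i,m}|\le Cn\delta^{1/2}|X_m|^{-(d-1)/2}|Z_m|^{-1}.\tag{6.3}$$

Call $m\in\mathcal Z$ *long* if $|X_m|\ge\Lambda^2$. By (6.2) and Lemma 4.2(b), the squared suprema over long $m$ sum to at most $Ci\log^3n$.

For the other $m$ we use (6.3). By (4.2), the numbers $Z_m$ with $R\le|X_m|<2R$ are at distance at least $c\Lambda^{-1}R^{-d}$ from each other and from zero. Summing over dyadic $R\le\Lambda^2$ gives a contribution at most $Cn^2\delta\Lambda^{2d+4}\le1$. Therefore
$$\sum_m\sup|\tilde w_{i,m}|^2\le i\log^4n .\tag{6.4}$$

### 6.3. A lower bound

For $h\in\mathbb R^n$ let $\widehat h(s)=\sum_ih_ie(is)$, and write
$$U=\sum_{i=1}^nh_i(\tilde w_i-\tilde w_{i-1})=\sum_{m\in\mathcal Z}U_m(b_m).$$
Then $U_m=2\delta^{-1/2}\operatorname{Re}\sum_p\mathsf c(pX_m,pb_m)\Gamma_{pm}$, where
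$$\Gamma_m=\tau(Z_m)\,e(m\cdot\theta)\,(1-e(-\delta X_{m,1}))\,\widehat h(\delta X_{m,1}),\qquad\Gamma_{-m}=\overline{\Gamma_m}.$$
For both values of $\sigma$, orthogonality in $b_m$ gives
$$\mathbb EU_m^2\ge c\,\delta^{-1}\sum_p|pX_m|^{-d-1}(\operatorname{Re}\Gamma_{pm})^2 .$$

Let $\mathcal V$ be the set of $m\in\mathbb Z^{d+1}$ such that
$$|Z_m|\le\tfrac12,\qquad\tfrac1{10n\delta}\le X_{m,1}\le\tfrac1{2\delta},\qquad|X_{m,j}|\le X_{m,1}\quad(j\geq 2).$$
These vectors have $|m|\le M$. Suppose $m=\pm pm'\in\mathcal V$ with $m'\in\mathcal Z$. By (4.2), $p\le\Lambda|X_{m'}|^d$. Hence $\Lambda|X_{m'}|^{d+1}\ge1/(10n\delta)$, and $m'$ is long. It follows that
$$\sum_{m\text{ long}}\mathbb EU_m^2\ge c\,\mathcal Q(h),\qquad\mathcal Q(h)=\delta^{-1}\sum_{m\in\mathcal V}|X_m|^{-d-1}(\operatorname{Re}\Gamma_m)^2.\tag{6.5}$$

**Lemma 6.2.** *There is $c_0>0$ such that, for $\alpha\in\mathcal G_t$ and all $x$ outside a set of measure $\delta/2$, we have $\mathcal Q(h)\ge c_0|h|^2$ for every $h$, where $\theta=K^{\mathsf T}x$.*

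*Proof.* Write $2(\operatorname{Re}\Gamma)^2=|\Gamma|^2+\operatorname{Re}\Gamma^2$. The first term contributes at least
$$c\,\delta\sum_{m\in\mathcal V}X_{m,1}^{1-d}\,|\widehat h(\delta X_{m,1})|^2 .$$
Cut the range of $X_{m,1}$ into intervals of length $R=n^{-3}/\delta$. By Lemma 4.2(b), an interval starting at $y$ carries at least $cRy^{d-1}$ points of $\mathcal V$. On such an interval $|\widehat h(\delta\,\cdot)|^2$ varies by at most $C|h|^2/n$. So the sum is at least
$$c\Big(\int_{1/(10n)}^{1/2}|\widehat h|^2-\frac Cn|h|^2\Big)\ge c'|h|^2 .$$
Here we used $\int_0^{1/2}|\widehat h|^2=|h|^2/2$ and $|\widehat h|^2\le n|h|^2$.

The second term is a quadratic form in $h$. Its entries are real parts of sums $\sum_{\mathcal V}c_me(2Km\cdot x)$ with $|c_m|\le C\delta|X_m|^{1-d}$. We have $\max|c_m|\le Cn\delta^2$, and $\sum|c_m|\le C$ by Lemma 4.2(b). The mean square in $x$ of its Hilbert–Schmidt norm is therefore at most $Cn^3\delta^2$. Chebyshev's inequality completes the proof. ∎

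### 6.4. Moments

Call $\pi$ *regular* if it is admissible and $\mathcal Q(h)\ge c_0|h|^2$ for all $h$. Fix an integer $\ell$, and let
$$U=\sum_{j=1}^{2\ell}\pm\tilde w_{i_j},\qquad0\le i_j<u,$$
with $\ell$ signs of each kind. By (6.2), $|U_m|\le1/100$ for long $m$, so $|\mathbb Ee(U_m)|\le\exp(-c\,\mathbb EU_m^2)$. For regular $\pi$, (6.5) gives $|\mathbb Ee(U)|\le e^{-c|h|^2}$.

Arrange the indices as $i_{(1)}\le\dots\le i_{(2\ell)}$. The corresponding $h_i$ is an odd integer when $i_{(2j-1)}<i\le i_{(2j)}$. Thus $|h|^2\ge\sum_j(i_{(2j)}-i_{(2j-1)})$. Summing over the indices, and using (6.4) with Hoeffding's inequality for $\tilde w_1$, we get
$$\mathbb E\,\tilde w_1^{2\ell}\le C(\log n)^{4\ell},\qquad\mathbb E\Big|\frac1u\sum_{i<u}e(\tilde w_i)\Big|^{2\ell}\le Cu^{-\ell}.\tag{6.6}$$
The first bound holds for admissible $\pi$, and the second for regular $\pi$.

### 6.5. Return to the true phases

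Near an admissible point, $\tilde w_i$ is $n^C$-Lipschitz in $\pi$, uniformly in $b$. Choose a negative power $\varsigma$ of $n$, independent of $\ell$, so small that the following holds. Moving the entries of an admissible $\pi$ by at most $2\varsigma$ changes each $\tilde w_i$ by at most $n^{-2}$, and each $|X_m|$, $0<|m|\le M$, by at most half its value.

Fix an admissible $\pi$. Let $K$ be uniform among the integer matrices with $|K/T-W|_\infty\le\varsigma$, and put $b_m=\mathbf P(Km)$. We claim that (6.6) still holds.

The variable $U$ is a trigonometric polynomial in $b$, whose coefficients have $\ell^1$-norm at most $n^C$. Each monomial of $U^j$, for $j\le k:=2n^2$, involves at most $k$ of the phases. By Lemma 5.1, the first $k$ moments of $U$ under the two laws of $b$ differ by at most $n^{Ck}\exp(-n^7)\le\exp(-n^6)$. The same applies to $\tilde w_1$.

For independent phases, (6.4) gives $\sum_m\sup|U_m|^2\le n^{3/2}$. Hence
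$$\mathbb E(2\pi U)^k/k!\le2(Cn^{3/2}/k)^{k/2}\le e^{-n^2}.$$
By Taylor's formula, the two values of $\mathbb Ee(U)$ differ by $O(e^{-n^2})$. This proves the claim.

By Markov's inequality, the proportion of $K$ with $|\tilde w_1|>n^\varepsilon/2$ is at most $n^{-\ell\varepsilon}$. For regular $\pi$, the same bound holds for the proportion with $|u^{-1}\sum_{i<u}e(\tilde w_i)|>n^\varepsilon u^{-1/2}/2$.

Take a $\varsigma$-net in the set of admissible points and one in the set of regular points. They have at most $n^{C_1}$ elements, with $C_1$ independent of $\ell$. Each element gives at most $t^{d+1}$ matrices $K$. By Lemmas 4.1 and 4.2(a), the set of $\alpha\in\mathcal G_t$ for which $K(\alpha)$ is exceptional for some element of the nets has measure at most $C\Lambda^{d+1}n^{C_1-\ell\varepsilon}$. This is less than $n^{-B-1}$ if $\ell$ is large.

For the remaining $\alpha$, compare $\pi=(g_t(\alpha),K^{\mathsf T}x)$ with a nearby point of the appropriate net. Together with (6.1) and Lemma 6.2, this proves Proposition 6.1. ∎

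## 7. Twisted sums

On $\Omega=\mathbb T^{3d}$, with points $\omega=(\alpha,x,x')$, define
$$\mathcal T\omega=(\alpha,x+\alpha,x'+\alpha),\qquad S_j(\omega)=V_j(\alpha,x')-V_j(\alpha,x).$$
Then $S_j$ is an integer valued cocycle over $\mathcal T$. We write $\omega+s=(\alpha,x,x'+s\mathbf e)$ and $\Delta_sf(\omega)=f(\omega+s)-f(\omega)$. Let
$$A_J(\xi,\omega)=\frac1J\sum_{j<J}e(\xi S_j(\omega)).$$
Fix $\gamma$ with $H<2\gamma<1/2$.

**Proposition 7.1.** *Fix an integer $q\ge1$. Let $n=2^\nu$ be large and $r\ge\exp(n^{10})$. Put $J_0=\lceil r^{1/H}n^{4d_*}\rceil$ and $J=n^qJ_0$. There is a set $\mathcal G\subset\mathbb T^d$ of measure at least $1-n^{-20}$ such that, for $\frac1{8r}\le|\xi|\le\frac1{2r}$,*
$$\int_{\alpha\in\mathcal G}|A_J(\xi,\omega)|^2\,d\omega\le n^{2-2\gamma q}.$$

*Proof.* Choose $\varepsilon>0$ with $2\gamma+3\varepsilon<1/2$. Put $J_i=2^iJ_0$ for $0\le i\le q\nu$. Let $\mathcal G$ be the intersection of the sets $\mathcal G_t$ of Proposition 6.1 over the times $t=bJ_i$, $1\le b\le n$, with $B$ large in terms of $q$. All norms and integrals below are taken over $\{\alpha\in\mathcal G\}$.

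We use times $t$ and shifts $s$ with $J_0\le t\le J$ and $(\xi^2J)^{-1}\le s\le(\xi^2t)^{-1}$. For these, $\delta=st^{1/d}$ satisfies
$$n^{-B}\le\delta\le\xi^{-2}t^{-2H}\le n^{-d_*}(J_0/t)^{1/2}.\tag{7.1}$$
Moreover, with the $w_j$ of Proposition 6.1 evaluated at $(\alpha,x')$,
$$\xi\big(S_t(\omega+js)-S_t(\omega)\big)=\pm(\xi^2ts)^{1/2}w_j.\tag{7.2}$$

Let $f_t=e(\xi S_t)$. The operator $\mathcal Uf=f_1\cdot f\circ\mathcal T$ is unitary, and $\mathcal U^tf=f_t\cdot f\circ\mathcal T^t$. Write $a_i=A_{J_i}(\xi,\cdot)$. We prove by induction that
$$\|a_i\|_2\le\eta_i:=n2^{-\gamma i}.$$
This is trivial for $i\le\nu$. Assume it for all indices up to $i$, where $i+\nu\le q\nu$. We deduce it for $i+\nu$.

**Step 1: $a_i$ varies slowly in space.** Let $(\xi^2J)^{-1}\le s\le(\xi^2J_i)^{-1}$. We have $a_{j+1}=\frac12(a_j+\mathcal U^{J_j}a_j)$ and $|a_j|\le1$. By (7.2) and Proposition 6.1(a), for $j<i$,
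$$\|\Delta_sa_{j+1}\|_2\le\|\Delta_sa_j\|_2+Cn^\varepsilon(\xi^2J_js)^{1/2}\eta_j+2n^{-B/2}.$$
The last term is smaller than the preceding one if $B\geq4q$. Also $\|\Delta_sa_0\|_2\le C(\xi^2J_0s)^{1/2}$ by (2.1). Since $\gamma<1/2$, the resulting geometric sum is dominated by its last term:
$$\|\Delta_sa_i\|_2\le Cn^\varepsilon(\xi^2J_is)^{1/2}\eta_i.\tag{7.3}$$

**Step 2: correlations.** Let $t=bJ_i$ with $1\le b\le n$, and put $s_0=(\xi^2t)^{-1}$. We have
$$\langle\mathcal U^ta_i,a_i\rangle=\int f_tG,\qquad G=(a_i\circ\mathcal T^t)\,\overline{a_i}.$$
Here $|G|\le1$ and $\|G\|_1\le\eta_i^2$. By (7.3), for $1\le u\le b$,
$$\|\Delta_{us_0}G\|_1\le Cn^\varepsilon(u/b)^{1/2}\eta_i^2 .$$

Put $f^{(u)}(\omega)=u^{-1}\sum_{j<u}f_t(\omega+js_0)$. By (7.2) and Proposition 6.1(b), $|f^{(u)}|\le n^\varepsilon u^{-1/2}$ outside a set of measure $\delta$. By (7.1), $\delta\le n^{-d_*}\eta_i^2$. Therefore
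$$\Big|\int(f^{(u)}-f^{(2u)})G\Big|=\frac12\Big|\int f^{(u)}\,\Delta_{-us_0}G\Big|\le Cn^{2\varepsilon}b^{-1/2}\eta_i^2 .$$
For the power of two $u\in(b/2,b]$, the integral $\int f^{(u)}G$ obeys the same bound. Summing over powers of two, starting from $f^{(1)}=f_t$, we obtain
$$|\langle\mathcal U^{bJ_i}a_i,a_i\rangle|\le Cn^{2\varepsilon}(\log n)\,b^{-1/2}\eta_i^2 .$$

**Step 3: the induction step.** Since $a_{i+\nu}=n^{-1}\sum_{b<n}\mathcal U^{bJ_i}a_i$,
$$\|a_{i+\nu}\|_2^2\le\frac2n\sum_{b<n}|\langle\mathcal U^{bJ_i}a_i,a_i\rangle|\le n^{-1/2+3\varepsilon}\eta_i^2\le\eta_{i+\nu}^2 .$$
The proposition is the case $i=q\nu$. ∎

## 8. The two ends of the orbit

### 8.1.

For $\varphi\in\ell^1(\mathbb Z)$ put
$$\mathcal E^\varphi_J(\omega)=\Big\|\frac1J\sum_{j<J}\varphi(\cdot-S_j(\omega))\Big\|_1 .$$
By (1.1) and the invariance of Lebesgue measure,
$$(\varphi*\mu_{N,\alpha})(z)=\int\frac1J\sum_{j<J}\varphi\big(z-V_N(\alpha,x)-S_j(\alpha,x,x+N\alpha)\big)\,dx .$$
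Summing absolute values over $z$ eliminates $V_N$. Thus, for every $J$,
$$\int\|\varphi*\mu_{N,\alpha}\|_1\,d\alpha\le\mathbb E\,\mathcal E_J^\varphi(\alpha,x,x+N\alpha).\tag{8.1}$$

Fix a Schwartz function $\kappa$ whose Fourier transform equals $1$ on $[-\frac14,\frac14]$ and is supported in $[-\frac12,\frac12]$. For $r\ge1$ and $z\in\mathbb Z$, let
$$\kappa_r(z)=r^{-1}\kappa(z/r),\qquad\psi_r=\kappa_r-\kappa_{2r}.$$
By Poisson summation, $\sum_z\kappa_r(z)=1$, and $\widehat\psi_r$ is bounded and supported in $\frac1{8r}\le|\xi|\le\frac1{2r}$. Also $\|\kappa_r\|_1\le C$ and
$$\|\kappa_r-\kappa_r(\cdot+m)\|_1\le C\min(1,|m|/r).\tag{8.2}$$

### 8.2.

**Proposition 8.1.** *For $2\le r\le N^H$,*
$$\int\|\psi_r*\mu_{N,\alpha}\|_1\,d\alpha\le C(\log r)^{-2}+C(r/N^H)^c .$$

*Proof.* Take $n,r,J$ as in Proposition 7.1, with $q$ to be chosen. Then $J\le r^{1/H}n^{q'}$, where $q'=q+4d_*+1$. Write $\mathcal E=\mathcal E_J^{\psi_r}$, which is bounded by $C$.

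**Step 1: independent ends.** Let $R=n^{20}J^H$. By Lemma 3.1(a) and the decay of $\kappa$, the integers $|z|>2R$ contribute $O(n^{-20})$ to $\int_\Omega\mathcal E$. By Cauchy–Schwarz and Parseval, the other integers contribute to $\mathcal E(\omega)$ at most
$$C\Big(R\int_{1/(8r)\le|\xi|\le1/(2r)}|A_J(\xi,\omega)|^2\,d\xi\Big)^{1/2}.$$
Since $R/r\le Cn^{20+H(q+4d_*)}$, Proposition 7.1 gives
$$\int_\Omega\mathcal E\le Cn^{-20}+Cn^{11+2Hd_*-(\gamma-H/2)q}.$$
As $\gamma>H/2$, we can fix $q$ so that $\int_\Omega\mathcal E\le Cn^{-20}$.

**Step 2: the true ends.** Assume that
$$N\ge r^{1/H}n^{2q'+140}.\tag{8.3}$$
Put $I=\lceil r^{1/H}n^{-160}\rceil$ and $\varrho=r^{-1/(Hd)}n^{100}$. We claim that, for $0\le i<I$ and $y\in[0,\varrho]^d$,
$$\mathbb E\,\mathcal E(\alpha,x,x+N\alpha)=\mathbb E\,\mathcal E(\alpha,x,x+N\alpha+y+i\alpha)+O(n^{-20}).\tag{8.4}$$
By (8.2), changing the numbers $S_j$ to $S_j'$ changes $\mathcal E$ by at most $CJ^{-1}\sum_j\min(1,|S_j-S_j'|/r)$.

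First substitute $\alpha+y/N$ for $\alpha$. The left side of (8.4) becomes $\mathbb E\,\mathcal E(\alpha+y/N,x,x+N\alpha+y)$. Now remove $y/N$ from the first argument. By (2.1), this costs at most
$$CJ(\varrho/N)^{1/2}/r\le C\big(r^{1/H}n^{2q'+100}/N\big)^{1/2}\le Cn^{-20},$$
where we used $(1-1/d)/H=2$.

Next, replacing $x'$ by $x'+i\alpha$ changes $S_j$ by $D_i(\alpha,x'+j\alpha)-D_i(\alpha,x')$. By Lemma 3.1(a), this costs at most $C(I^H/r)^{1/2}\le Cn^{-20}$. This proves (8.4).

Average (8.4) over $y$ and $i$. Given $\alpha$, the point $y+i\alpha$ has density
$$h\mapsto I^{-1}\varrho^{-d}\sum_{i<I}1_{[0,\varrho]^d}(h-i\alpha).$$
By pairwise independence, its distance from $1$ in $L^2(d\alpha\,dh)$ is at most $(I\varrho^d)^{-1/2}\le n^{-20}$. So the left side of (8.4) equals $\int_\Omega\mathcal E+O(n^{-20})$.

By (8.1), the integral in the proposition is $O(n^{-20})$. It remains to take for $n$ the largest power of two satisfying $r\ge\exp(n^{10})$ and (8.3). If this $n$ is not large, the proposition is trivial. ∎

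## 9. Bounded scales

**Proposition 9.1.** *If $\varphi\in\ell^1(\mathbb Z)$ has zero sum, then $\int\|\varphi*\mu_{N,\alpha}\|_1\,d\alpha\to0$ as $N\to\infty$.*

Let $\widehat{\mathcal T}(\omega,z)=(\mathcal T\omega,z+S_1(\omega))$, acting on $\Omega\times\mathbb Z$.

**Lemma 9.2.** *Every bounded $\widehat{\mathcal T}$-invariant function is almost everywhere independent of $z$.*

*Proof of Proposition 9.1.* By the lemma, the function $(\omega,z)\mapsto\varphi(-z)$ is annihilated by all bounded invariant functions. By the Hahn–Banach theorem it is an $L^1$ limit of coboundaries. Its ergodic averages therefore tend to zero in $L^1$, which means that $\int_\Omega\mathcal E_J^\varphi\to0$ as $J\to\infty$.

For fixed $J$, the function $\mathcal E_J^\varphi$ is bounded and almost everywhere continuous. The point $(\alpha,x,x+N\alpha)$ equidistributes in $\Omega$ as $N\to\infty$. Now apply (8.1). ∎

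*Proof of Lemma 9.2.* Suppose not. Then there is an invariant indicator function $G$ such that the set $\{\omega:G(\omega,0)\ne G(\omega,1)\}$ has measure $\beta>0$. Put $\Phi(\omega)=(G(\omega,z))_{|z|\le2}$.

**Step 1: crossings.** Call $s>0$ a *crossing of index* $i$ if $x'+i\alpha+s\mathbf e\in\partial\mathcal C$ in $\mathbb T^d$. Split the indices $i<256J$ into $256$ consecutive blocks of length $J$. Call $\omega$ *typical* if

- each block has a crossing in $(0,C_1/J]$, and
- all crossings in $(0,2C_1/J]$ with indices below $256J$, counted with multiplicity, are at mutual distance more than $c_1/J$.

A given index has a crossing in $(0,s]$ with probability comparable to $s$, and two crossings there with probability $o(s)$. Different indices are pairwise independent. So we can choose $C_1$ large, and then $c_1\le C_1$ small, such that the non-typical set has measure at most $\beta/20$ for all large $J$.

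By the Lebesgue density theorem on lines, there are $s_1>0$ and a set $\mathcal K\subset\{G(\cdot,0)\ne G(\cdot,1)\}$ of measure at least $\beta/2$ such that, for $\omega\in\mathcal K$ and $s\le s_1$,
$$|\{s'\in[0,s]:\Phi(\omega+s')\ne\Phi(\omega)\}|\le\frac{c_1}{6C_1}\,s.\tag{9.1}$$

**Step 2: distant blocks visit different levels.** Let $J$ be large and $\omega$ typical, outside a null set. Let $j<j'$ lie in blocks separated by at least one full block. Suppose that $\omega_1=\mathcal T^j\omega$ and $\omega_2=\mathcal T^{j'}\omega$ both belong to $\mathcal K$. We claim that $S_j(\omega)\ne S_{j'}(\omega)$.

Assume they are equal. After the first crossing with index in $[j,j')$, the function $s\mapsto S_{j'-j}(\omega_1+s)$ equals $\pm1$ on an interval of length $c_1/J$ inside $(0,2C_1/J]$. By (9.1), for a set of $s$ of positive measure in this interval we have both $\Phi(\omega_1+s)=\Phi(\omega_1)$ and $\Phi(\omega_2+s)=\Phi(\omega_2)$.

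Invariance gives
$$G(\omega_2,z)=G(\omega_1,z),\qquad G(\omega_2+s,z\pm1)=G(\omega_1+s,z).$$
Hence $G(\omega_1,z\pm1)=G(\omega_1,z)$ for $|z|\le1$. This contradicts $\omega_1\in\mathcal K$.

**Step 3: growth of the range.** Put
$$R_J(\omega)=\max\big(1,\ \#\{S_j(\omega):j<J,\ \mathcal T^j\omega\in\mathcal K\}\big),\qquad\Omega'=\bigcup_{j\in\mathbb Z}\mathcal T^j\mathcal K .$$
We always have $R_{256J}\ge\max_{b<256}R_J\circ\mathcal T^{bJ}$. If $\omega$ is typical and its orbit visits $\mathcal K$ in every block, Step 2 applied to the even blocks and to the odd blocks gives
$$R_{256J}(\omega)\ge\tfrac12\sum_{b<256}R_J(\mathcal T^{bJ}\omega).$$
This holds on a subset of $\Omega'$ of measure at least $0.9|\Omega'|-o(1)$. By concavity of the logarithm and invariance of $\Omega'$,
$$\int_{\Omega'}\log R_{256J}\ge\int_{\Omega'}\log R_J+\big(0.9|\Omega'|-o(1)\big)\log128 .$$
Since $0.9\cdot\frac78>0.78$, iteration gives $\int_{\Omega'}\log R_J\ge0.78\,|\Omega'|\log J$ for large powers $J$ of $256$.

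On the other hand, $R_J\le 2J^{3/4}+1+\#\{j<J:|S_j|>J^{3/4}\}$. By Lemma 3.1(a), $\int_\Omega R_J\le CJ^{3/4}$. Jensen's inequality then gives $\int_{\Omega'}\log R_J\le\frac34|\Omega'|\log J+O(1)$, a contradiction. ∎

## 10. Proofs of the main results

*Proof of Theorem 3.* Fix a power of two $r_0\ge2$, and let $r_1$ be a power of two in $[\sqrt\varepsilon N^H,2\sqrt\varepsilon N^H]$. With $\mu=\mu_{N,\alpha}$, write
$$\mu=(1_{\{0\}}-\kappa_{r_0})*\mu+\sum_{\substack{r_0\le r<r_1\\ r\text{ a power of two}}}\psi_r*\mu+\kappa_{r_1}*\mu .$$

By Proposition 9.1, the mean $\ell^1$-norm of the first term tends to zero. By Proposition 8.1, that of the sum is at most $C/\log r_0+C\varepsilon^{c/2}$. By (8.2), a shift by $|m|\le\varepsilon N^H$ changes the last term by at most $C\sqrt\varepsilon$ in $\ell^1$. Let $N\to\infty$, then $r_0\to\infty$, and finally $\varepsilon\to0$. ∎

*Proof of Theorem 2.* The function
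$$\mathfrak p_N(z)=N^H\,\mathbb P\big(V_N=\lfloor N\operatorname{Vol}(\mathcal C)+N^Hz\rfloor\big)$$
is the density of $(D_N+\mathsf U)/N^H$, where $\mathsf U$ is independent of $(\alpha,x)$ and uniform on $[0,1]$. By Proposition 5.2, the measures $\mathfrak p_N(z)\,dz$ converge weakly to $\mathcal D_{\mathcal C}$. In particular they are tight. By Theorem 3,
$$\lim_{\varepsilon\to0}\ \limsup_{N\to\infty}\ \sup_{|s|\le\varepsilon}\|\mathfrak p_N-\mathfrak p_N(\cdot+s)\|_{L^1}=0 .$$
The Kolmogorov–Riesz criterion shows that $(\mathfrak p_N)$ is precompact in $L^1(\mathbb R)$. Every limit point is a density of $\mathcal D_{\mathcal C}$. So this law has a density $\mathfrak p$, and $\mathfrak p_N\to\mathfrak p$ in $L^1$. ∎

*Proof of Corollary 4.* Add to $V_N$ an independent variable uniform on $\{0,\dots,m_N-1\}$. By Theorem 3 this changes its law by $o(1)$ in total variation. The new law is exactly uniform modulo $m_N$. ∎
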